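\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Lw}{L^2_{{\rm e},\beta}}
\newcommand{\Hw}[1]{H^{#1}_{{\rm e},\beta}}

\title{A direct construction of stationary flows for\\
viscous heat-conductive fluid in a perturbed half-space}
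\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Li, Suzuki and Zhang on the unique existence and asymptotic stability of stationary supersonic outflows for the non-isentropic compressible Navier--Stokes equations in a perturbed half-space. The stationary solution is obtained from a linear problem and the contraction mapping principle, without using the evolution problem. The derivatives of the density are estimated by one integration by parts, in which the outflow absorbs a boundary integral of the vorticity. This replaces the separate tangential, normal and Stokes estimates. It also yields constants that are uniform over all bounded families of boundaries.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] compressible Navier--Stokes equations, outflow problem, stationary solution, asymptotic stability, method of continuity
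\item[{\it 2020 Mathematics Subject Classification:}] 35B35; 35B40; 76N06; 76N10
\end{description}

\section{Introduction}

A viscous, heat-conductive, ideal polytropic gas with density $\rho$, velocity $u$ and absolute temperature $\theta$ obeys the equations
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+\nabla(R\rho\theta)=\mu\Delta u+(\mu+\lambda)\nabla\dv u,\\
&c_v\rho(\theta_t+u\cdot\nabla\theta)+R\rho\theta\dv u=\kappa\Delta\theta+2\mu|\mathcal D(u)|^2+\lambda(\dv u)^2.
\end{aligned}\right.
\end{equation}
Here $\mathcal D(u)$ is the symmetric part of $\nabla u$, and the constants satisfy $\mu,\kappa,R>0$, $2\mu+3\lambda\ge0$ and $c_v=R/(\gamma-1)$ with $\gamma>1$. The gas fills the domain
\[
\Omega:=\{x=(x_1,x')\in\R^3\,;\ x_1>M(x')\},\qquad M\in\textstyle\bigcap_{k\ge1}H^k(\R^2),
\]
whose outer unit normal is $n=(-1,\nabla M)/\sqrt{1+|\nabla M|^2}$. We write $z=(\rho,u,\theta)$ and prescribe
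\begin{gather}
(u,\theta)|_{\pd\Omega}=(u_b,\theta_b),\qquad \lim_{x_1\to\infty}z=z_+:=(\rho_+,u_+e_1,\theta_+),\label{bc}\\
z|_{t=0}=z_0,\label{ic}
\end{gather}
where $e_1=(1,0,0)$, $\rho_+,\theta_+>0$ and $u_+<0$. The boundary data do not depend on time. Throughout the paper we assume the outflow and supersonic conditions
\begin{equation}\label{super}
\inf_{\pd\Omega}u_b\cdot n>0,\qquad \inf_{\pd\Omega}\theta_b>0,\qquad |u_+|>\sqrt{\gamma R\theta_+}.
\end{equation}

The small-data theory of \eqref{ns} in domains with boundary began with Matsumura and Nishida \cite{MN}. They estimate tangential and normal derivatives separately and recover the remaining ones from the Stokes system. For the outflow problem on a half-line, stationary solutions and their stability were studied by Kawashima, Nishibata and Zhu \cite{KNZ} and by Nakamura, Nishibata and Yuge \cite{NNY} in the isentropic case, and by Kawashima, Nakamura, Nishibata and Zhu \cite{KNNZ} in the heat-conductive case. Kagei and Kawashima \cite{KK} and Nakamura and Nishibata \cite{NN} treated planar isentropic flows in a flat half-space. Over a curved boundary the stationary problem no longer reduces to ordinary differential equations. It was solved by Suzuki and Zhang \cite{SZ} for isentropic flow, and by Li, Suzuki and Zhang \cite{LSZ} for \eqref{ns}.

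The construction in \cite{SZ,LSZ} follows a method of Valli \cite{V83} and is indirect. One first solves the evolution problem globally in $H^m$, $m=3,4,5$, by the Matsumura--Nishida method. One then extracts time-periodic solutions of every period, and finally shows that they do not depend on time. In this paper we solve the stationary problem directly, using two linear estimates. The same two estimates also give the stability theorems of \cite{LSZ}.

\subsection{Notations}

Integrals and function spaces are over $\Omega$ unless indicated otherwise, and $\|\cdot\|$ is the $L^2$ norm. We abbreviate $L^2(0,T;H^k)$ to $L^2_TH^k$, and similarly for other spaces. For $\beta>0$ we set $b:=\beta/2$ and define $\Hw k$ and $\Lw:=\Hw0$ by the norm
\[
\|f\|_{\Hw k}:=\|e^{bx_1}f\|_{H^k}.
\]
Since $x_1$ is bounded below on $\Omega$, we have $\Hw k\subset H^k$. Coefficients are measured in the sum space $\cA^k:=H^k+W^{k,\infty}$, which is a Banach algebra for $k\ge2$.

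A perturbation is written $\Phi=(\vp,\psi,\zeta)=(\vp,w)$ with $w=(\psi,\zeta)$. The corresponding parts of any other five-component vector are written $F=(F_\rho,F_u,F_\theta)=(F_\rho,F_w)$. The solution spaces are
\begin{align*}
X_3(0,T)&:=\{\Phi\in C([0,T];H^3)\,;\ \nabla\vp\in L^2_TH^2,\ \nabla w\in L^2_TH^3\},\\
X^{\rm e}_{3,\beta}(0,T)&:=\{\Phi\in X_3(0,T)\cap C([0,T];\Lw)\,;\ \nabla w\in L^2_T\Lw\},
\end{align*}
with $[0,\infty)$ in place of $[0,T]$ when $T=\infty$.

Fix $K\ge\|M\|_{H^9(\R^2)}$. Generic positive constants $c,C$ depend only on $K$, $z_+$ and the constants in \eqref{ns}, and $A\lesssim B$ means $A\le CB$. A statement involving $\ep$ is asserted for all $\ep>0$ below a threshold with the same dependence.

\subsection{Main results}

The theorems are formulated in terms of the planar stationary solution. Let $\tilde u_b,\tilde\theta_b$ be constants and $\tilde\delta:=|\tilde u_b-u_+|+|\tilde\theta_b-\theta_+|$.

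\begin{proposition}[{\cite[Proposition 1.1(i)]{KNNZ}}]\label{planar}
If $|u_+|>\sqrt{\gamma R\theta_+}$ and $\tilde\delta$ is small, then \eqref{ns} has a unique smooth stationary solution $\tilde z=(\tilde\rho,\tilde u_1e_1,\tilde\theta)(x_1)$ on $x_1\ge0$ with $(\tilde u_1,\tilde\theta)(0)=(\tilde u_b,\tilde\theta_b)$ and $\tilde z(\infty)=z_+$. For some $\alpha>0$ it satisfies
\[
|\pd_1^k(\tilde z-z_+)|\le C_k\tilde\delta e^{-\alpha x_1},\qquad k=0,1,2,\dots.
\]
\end{proposition}

As in \cite{LSZ}, put
\[
\delta:=\|u_b-\tilde u_be_1\|_{H^{13/2}(\pd\Omega)}+\|\theta_b-\tilde\theta_b\|_{H^{13/2}(\pd\Omega)}+\tilde\delta .
\]
Let $(U,\Theta)$ be an extension of $(u_b-\tilde u_be_1,\theta_b-\tilde\theta_b)$ that vanishes for $x_1>M(x')+1$ and satisfies $\|(U,\Theta)\|_{H^7}\lesssim\delta$. Then
\[
z^a(x):=\tilde z(x_1-M(x'))+(0,U,\Theta)(x)
\]
satisfies \eqref{bc}. By a stationary solution we mean a time-independent solution of \eqref{ns}--\eqref{bc} with $\inf\rho>0$ and $\inf\theta>0$.

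\begin{theorem}\label{th1}
There exist positive constants $\beta\le\alpha/2$, $\ep_0$, $\ep_1$ and $C_0$ such that, for $\delta\le\ep_0$, there is a stationary solution $z^s$ with
\[
\|z^s-z^a\|_{\Hw5}\le C_0\delta .
\]
It is the only stationary solution $z$ with $z-z^a\in\Lw\cap H^3$ and $\|z-z^a\|_{H^3}\le\ep_1$.
\end{theorem}

We call $z_0$ \emph{compatible} if it satisfies the compatibility conditions of order $0$ and $1$. This means that, on $\pd\Omega$, we have $(u_0,\theta_0)=(u_b,\theta_b)$ and the initial values of $(u_t,\theta_t)$ computed from \eqref{ns} vanish. In the next two theorems, $\beta$ and $z^s$ are those of Theorem \ref{th1}.

\begin{theorem}\label{th2}
There exist positive constants $\ep_0$, $C_0$ and $\sigma$ with the following property. If $z_0$ is compatible, $z_0-z^s\in\Lw$ and $\|z_0-z^s\|_{H^3}+\delta\le\ep_0$, then \eqref{ns}--\eqref{ic} has a unique solution with $z-z^s\in X^{\rm e}_{3,\beta}(0,\infty)$, and
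\[
\|z(t)-z^s\|_{L^\infty}\le C_0\|z_0-z^s\|_{\Lw}^{1/4}\,e^{-\sigma t}.
\]
\end{theorem}

\begin{theorem}\label{th3}
There exists $\ep_0>0$ with the following property. If $z_0$ is compatible and $\|z_0-z^s\|_{H^3}+\delta\le\ep_0$, then \eqref{ns}--\eqref{ic} has a unique solution with $z-z^s\in X_3(0,\infty)$, and $\|z(t)-z^s\|_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}

Since the proofs use only generic constants, they also give the following.

\begin{corollary}\label{cor}
For every $K$, the constants in Theorems \ref{th1}--\ref{th3} can be chosen independently of $M$ in the set $\|M\|_{H^9}\le K$.
\end{corollary}

\begin{remark}
These statements contain Theorems 1.2--1.4 and Corollary 1.5 of \cite{LSZ}. The existence theorem there asserts, for $m=3,4,5$, the unique existence of a solution with $\|z^s-z^a\|^2_{\Lw}\le C_0\delta$ and $\|z^s-z^a\|^2_{H^m}\le C_0\delta$. For small $\delta$, our solution satisfies these bounds, and every solution satisfying them lies in our uniqueness class. Theorem \ref{th1} improves the bound from $\sqrt\delta$ to $\delta$ and gives spatial decay of the derivatives as well. Theorem \ref{th2} does not need a small weighted norm, and Corollary \ref{cor} does not need a small $K$.
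\end{remark}

Let us explain the idea. Let $\vp$ and $\psi$ be the perturbations of the density and the velocity, and let $\pd^{m-1}$ be any Cartesian derivative of order $m-1$. Eliminating $\nabla\dv\psi$ between the mass and momentum equations gives
\[
V_t+u\cdot\nabla V+cV+\curl\xi=h,\qquad V=\nabla\pd^{m-1}\vp,\quad \xi={\rm const}\cdot\curl\pd^{m-1}\psi .
\]
The term $\curl\xi$ is of top order. However, $V$ is a gradient, so $\int\curl\xi\cdot V$ is a boundary integral. The outflow term $\frac12\int_{\pd\Omega}(u\cdot n)|V|^2$ absorbs it, at the cost of $\|\xi\|^2_{L^2(\pd\Omega)}$, and this quantity is half a derivative below top order. Together with a weighted $L^2$ estimate, this makes the linearized stationary operator invertible by the method of continuity.

Several ingredients are known. The weighted $L^2$ estimate is a constant-coefficient version of those in \cite{NNY,NN,KNNZ,LSZ}. The elimination of $\nabla\dv\psi$ underlies the normal-derivative estimate of \cite{MN} and the entropy of Bresch and Desjardins \cite{BD}. Solving a linearized stationary problem and then applying a fixed point theorem goes back to Valli \cite{V87} and Beir\~ao da Veiga \cite{BdV}. The closest use of the outflow that we know is by Kang, Kim and Lee \cite{KKL}, who study viscous shocks over a flat boundary. They combine the splitting $\Delta=\nabla\dv-\curl\curl$ with the outflow flux to control a boundary trace in their lowest-order estimate, and they separate tangential and normal derivatives at higher order. The point of the present paper is that the outflow makes this separation, and the Stokes estimate, unnecessary at top order and over a curved boundary.

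Section \ref{s2} rewrites the equations, and Section \ref{s3} proves the two linear estimates. Theorem \ref{th1} is proved in Section \ref{s4}, and Theorems \ref{th2} and \ref{th3} in Section \ref{s5}. Appendix \ref{sA} states the standard linear facts that we use. Appendix \ref{sB} contains the routine proof of time-local solvability, which is needed only for stability.

\section{Reformulation}\label{s2}

Set $a_1:=\sqrt{R\theta_+}$ and $a_2:=\sqrt{(\gamma-1)R\theta_+}$, so that $a_1^2+a_2^2=\gamma R\theta_+$. We use the unknown
\[
Z=(Z_\rho,Z_u,Z_\theta):=\Bigl(\frac{a_1}{\rho_+}(\rho-\rho_+),\ u-u_+e_1,\ \sqrt{\frac{c_v}{\theta_+}}\,(\theta-\theta_+)\Bigr),
\]
and let $Z^a$, $Z^s$ correspond to $z^a$, $z^s$. For a vector field $v$, define
\begin{align*}
\cC\Phi&:=(a_1\dv\psi,\ a_1\nabla\vp+a_2\nabla\zeta,\ a_2\dv\psi)=\textstyle\sum_j\cC_j\pd_j\Phi,\\
\cL w&:=(\nu_1\nabla\dv\psi-\nu_2\curl\curl\psi,\ \nu_3\Delta\zeta),\\
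P_v\Phi&:=u_+\pd_1\Phi+\cC\Phi+(v\cdot\nabla\vp,\,-\cL w),
\end{align*}
where $\nu_1=(2\mu+\lambda)/\rho_+$, $\nu_2=\mu/\rho_+$ and $\nu_3=\kappa/(c_v\rho_+)$. The matrices $\cC_j$ are symmetric. Dividing the last two equations of \eqref{ns} by $\rho$ and $c_v\rho$, we obtain
\begin{equation}\label{sys}
Z_t+\cF(Z)=0,\qquad \cF(Z):=P_{Z_u}Z-N(Z),
\end{equation}
where $N_\rho=-Z_\rho\dv Z_u$ and
\begin{align*}
N_u&=-Z_u\cdot\nabla u-\Bigl(\frac{R\theta}{\rho}-\frac{R\theta_+}{\rho_+}\Bigr)\nabla\rho+\Bigl(\frac1\rho-\frac1{\rho_+}\Bigr)\bigl(\mu\Delta u+(\mu+\lambda)\nabla\dv u\bigr),\\
\sqrt{\frac{\theta_+}{c_v}}\,N_\theta&=-Z_u\cdot\nabla\theta-(\gamma-1)(\theta-\theta_+)\dv u\\
&\quad+\frac{\kappa}{c_v}\Bigl(\frac1\rho-\frac1{\rho_+}\Bigr)\Delta\theta+\frac{2\mu|\mathcal D(u)|^2+\lambda(\dv u)^2}{c_v\rho}.
\end{align*}
For two states $Z^*$ and $Z=Z^*+\Phi$ we have
\begin{equation}\label{diff}
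\cF(Z)-\cF(Z^*)=P_{Z_u}\Phi-\cR,\qquad \cR=\cR(Z^*,\Phi):=N(Z)-N(Z^*)-(\psi\cdot\nabla Z^*_\rho,0).
\end{equation}
Subtracting term by term gives
\begin{equation}\label{R}
\cR_\rho=-Z_\rho\dv\psi-\vp\dv Z_u^*-\psi\cdot\nabla Z^*_\rho,\qquad
\cR_w=A_1(\nabla\vp,\nabla^2w)+A_2\nabla w+A_3\Phi .
\end{equation}
The entries of the matrices $A_1$, $A_2$ and $A_3$ are linear combinations of the components of
\[
Z,\qquad (Z,\nabla Z_w,\nabla Z_w^*),\qquad\text{and}\qquad(\nabla Z^*,\nabla^2Z_w^*,\nabla Z_w^*\otimes\nabla Z_w^*),
\]
respectively, with coefficients that are polynomials in $Z$, $Z^*$, $1/\rho$ and $1/\rho^*$.

Let $0<\beta\le\alpha/2$. A \emph{weight} is one of the functions
\[
\omega=1,\qquad \omega=\omega_j:=e^{\beta\min(x_1,j)}\quad(j\in\mathbb N),\qquad \omega=e^{\beta x_1}.
\]
Each satisfies $0\le\omega'\le\beta\omega$. We put $\|\Phi\|_\omega^2:=\int\omega(|\Phi|^2+|\nabla w|^2)$. Perturbations and test functions in weighted integrals are assumed to lie in $H^2$, and in $\Hw2$ when $\omega=e^{\beta x_1}$.

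\begin{lemma}\label{rem}
Suppose that $\|Z\|_{\cA^3}+\|Z^*\|_{\cA^3}\le\ep$.
\begin{enumerate}
\item[\rm(i)] If $\Psi_w=0$ on $\pd\Omega$, then $|\int\omega\,\cR\cdot\Psi|\lesssim\ep\|\Phi\|_\omega\|\Psi\|_\omega$ for every weight $\omega$.
\item[\rm(ii)] $\|\cR_w\|\lesssim\ep(\|\vp\|_{H^1}+\|w\|_{H^2})$.
\item[\rm(iii)] If $m\in\{3,5\}$ and $\|Z\|_{\cA^m}+\|Z^*\|_{\cA^{m+1}}\le\ep$, then
\[
\|\cR_\rho\|_{H^k}+\|\cR_w\|_{H^{k-1}}\lesssim\ep(\|\vp\|_{H^k}+\|w\|_{H^{k+1}}),\qquad 1\le k\le m .
\]
The same holds with every $H^l$ replaced by $\Hw l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $1/\rho$ and $1/\rho^*$ in Neumann series. Lemma \ref{prod} then gives
\[
\|A_1\|_{W^{1,\infty}}+\|A_2\|_{L^\infty}+\|A_3\|_{\cA^1}\lesssim\ep,\qquad |\cR_\rho|\lesssim\ep(|\Phi|+|\nabla w|).
\]
Since $\|A_3f\|\lesssim\ep\|f\|_{H^1}$, we get (ii). For (i), integrate by parts once in the term containing $A_1$, and apply the last inequality to $f=\omega^{1/2}\Psi_w$. Under the hypothesis of (iii), the coefficients of $\cR_\rho$ are $O(\ep)$ in $\cA^m$ and the $A_i$ are $O(\ep)$ in $\cA^{m-1}$. Hence (iii) follows from Lemma \ref{prod}.
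\end{proof}

The stationary problem will be solved in the spaces
\[
\cX:=\{(\vp,w)\in\Hw5\times\Hw6\,;\ w|_{\pd\Omega}=0\},\qquad \cY:=\Hw5\times\Hw4 .
\]

\begin{lemma}\label{approx}
For small $\delta$, we have $\|e^{bx_1}Z^a\|_{\cA^6}+\|\cF(Z^a)\|_{\cY}\lesssim\delta$.
\end{lemma}

\begin{proof}
Write $Z^a=\tilde Z+\hat Z$, where $\tilde Z$ corresponds to $\tilde z(x_1-M(x'))$. Then $\|e^{bx_1}\tilde Z\|_{W^{6,\infty}}+\|\hat Z\|_{\Hw7}\lesssim\delta$, which gives the first bound. Expand $\cF(\tilde Z)$ by the chain rule. The terms without derivatives of $M$ cancel because $\tilde z$ is a stationary solution. Each remaining term contains a component of $\nabla M$ or $\nabla^2M$ and a derivative of $\tilde z$. Since $M\in H^9$ and $b<\alpha$, it follows that $\|\cF(\tilde Z)\|_\cY\lesssim\delta$. Finally, $\|\cF(Z^a)-\cF(\tilde Z)\|_\cY\lesssim\delta$ by \eqref{diff} and Lemma \ref{rem}(iii).
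\end{proof}

\section{Linear estimates}\label{s3}

In this section $u=u_+e_1+v$ with $\|v\|_{L^\infty}\le\ep$. Since $u_+n_1=|u_+|/\sqrt{1+|\nabla M|^2}$, we have
\begin{equation}\label{out}
u\cdot n\ge c>0\quad\text{on }\pd\Omega .
\end{equation}

\subsection{$L^2$ estimate}

\begin{lemma}\label{L2}
There exists $\beta\in(0,\alpha/2]$ such that, if $v$ is Lipschitz and $w=0$ on $\pd\Omega$, then for every weight $\omega$,
\begin{equation}\label{coer}
\int\omega P_v\Phi\cdot\Phi+\frac12\int\omega(\dv v)\vp^2\ \ge\ c\int\bigl(\omega'|\Phi|^2+\omega|\nabla w|^2\bigr)+c\int_{\pd\Omega}\omega\vp^2 .
\end{equation}
\end{lemma}

\begin{proof}
After integration by parts, the left side equals
\begin{equation}\label{id}
\frac12\int_{\pd\Omega}\omega(u\cdot n)\vp^2+\frac12\int\omega'\bigl(|u_+||\Phi|^2-\cC_1\Phi\cdot\Phi-v_1\vp^2\bigr)-\int\omega\,\cL w\cdot w .
\end{equation}
The first term is handled by \eqref{out}. We have
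\[
|\cC_1\Phi\cdot\Phi|=2|\psi_1||a_1\vp+a_2\zeta|\le\sqrt{\gamma R\theta_+}\,|\Phi|^2,
\]
so the second term is at least $c\int\omega'|\Phi|^2$ by the supersonic condition. The velocity part of $\cL w$ is $\rho_+^{-1}(\mu\Delta\psi+(\mu+\lambda)\nabla\dv\psi)$ with $\mu+\lambda>0$. Hence
\[
-\int\omega\,\cL w\cdot w\ge c\int\omega|\nabla w|^2-C\int\omega'|w||\nabla w|\ge\frac c2\int\omega|\nabla w|^2-C\beta\int\omega'|w|^2 .
\]
It remains to take $\beta$ small.
\end{proof}

We fix this $\beta$ from now on. Suppose that $\|Z\|_{\cA^3}+\|Z^*\|_{\cA^3}\le\ep$ and that $\Phi=Z-Z^*$ has $w=0$ on $\pd\Omega$. Then \eqref{diff}, Lemma \ref{rem}(i) and Lemma \ref{L2} give
\begin{equation}\label{mono}
\int\omega\,(\cF(Z)-\cF(Z^*))\cdot\Phi\ \ge\ c\int\bigl(\omega'|\Phi|^2+\omega|\nabla w|^2\bigr)-C\ep\int\omega|\Phi|^2 .
\end{equation}
By \eqref{id}, the absolute value of the left side is at most $C\|\Phi\|_\omega^2+C\|\vp\|^2_{L^2(\pd\Omega)}$.

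\subsection{Spatial-derivative estimate}

The next lemma is the key step. The parameters $\tau$ and $d$ are included for the method of continuity, and the constants may depend on $d_0$.

\begin{lemma}\label{key}
Let $m\in\{3,5\}$, $\tau\in[0,1]$, $d\ge0$ and $d+\tau^2\ge d_0>0$. Let $v\in C([0,T];\cA^m)$ with $\sup_t\|v\|_{\cA^m}\le\ep$. Suppose that $\vp\in C([0,T];H^m)$ and $w\in L^2_T(H^{m+1}\cap H^1_0)$ solve
\begin{equation}\label{model}
\vp_t+u\cdot\nabla\vp+d\vp+\tau a_1\dv\psi=f,\qquad -\cL w+\tau a_1(\nabla\vp,0)=g
\end{equation}
with $f\in L^2_TH^m$ and $g\in L^2_TH^{m-1}$. Put $Q:=\|\nabla\vp\|_{H^{m-1}}+\|\nabla w\|_{H^m}$. Then, uniformly in $T$,
\begin{equation}\label{keyest}
\sup_{[0,T]}\|\nabla^m\vp\|^2+\int_0^TQ^2\,dt\lesssim\|\nabla^m\vp(0)\|^2+\int_0^T\bigl(\|f\|^2_{H^m}+\|g\|^2_{H^{m-1}}+\|\nabla\Phi\|^2\bigr)dt .
\end{equation}
If all functions are independent of $t$, then $Q\lesssim\|f\|_{H^m}+\|g\|_{H^{m-1}}+\|\nabla\Phi\|$.
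\end{lemma}

\begin{proof}
The second equation in \eqref{model} gives
\[
\nu_1\nabla\dv\psi=\nu_2\curl\curl\psi+\tau a_1\nabla\vp-g_u .
\]
Substitute this into the gradient of the first equation, and apply a partial derivative $\pd^{m-1}$ of order $m-1$. For $V:=\nabla\pd^{m-1}\vp$ we obtain
\begin{equation}\label{V}
V_t+u\cdot\nabla V+\Bigl(d+\frac{\tau^2a_1^2}{\nu_1}\Bigr)V+\curl\xi=h,\qquad \curl V=0,
\end{equation}
where
\[
\xi:=\frac{\tau a_1\nu_2}{\nu_1}\curl\pd^{m-1}\psi,\qquad
h:=\nabla\pd^{m-1}f+\frac{\tau a_1}{\nu_1}\pd^{m-1}g_u-[\nabla\pd^{m-1},v\cdot\nabla]\vp .
\]
By Lemma \ref{prod}, $\|h\|\lesssim\|f\|_{H^m}+\|g\|_{H^{m-1}}+\ep Q$.

Assume for the moment that $V\in H^1_TH^1$, and multiply \eqref{V} by $V$. Since $\curl V=0$, we have $\curl\xi\cdot V=\dv(\xi\times V)$. Therefore, by \eqref{out},
\begin{align*}
\int(u\cdot\nabla V+\curl\xi)\cdot V
&=\int_{\pd\Omega}\Bigl(\frac{u\cdot n}2|V|^2+(n\times\xi)\cdot V\Bigr)-\frac12\int(\dv v)|V|^2\\
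&\ge-C\|\xi\|^2_{L^2(\pd\Omega)}-C\ep\|V\|^2 .
\end{align*}
The damping coefficient in \eqref{V} is at least $cd_0$. Using the trace inequality \eqref{trace}, we arrive at
\begin{equation}\label{Vest}
\sup_{[0,T]}\|V\|^2+\int_0^T\|V\|^2dt\lesssim\|V(0)\|^2+\int_0^T\bigl(\|h\|^2+\|\xi\|\|\nabla\xi\|\bigr)dt .
\end{equation}

To remove the extra assumption, take a mollifier $\chi$ supported in the cone $\{y_1>\|\nabla M\|_{L^\infty}|y'|\}$, and put $J_\eta V(x):=\int V(x+\eta y)\chi(y)\,dy$. Since $x+\eta y\in\Omega$ for $x\in\overline\Omega$, the operator $J_\eta$ acts on functions on $\Omega$ and commutes with derivatives. Thus $J_\eta V\in H^1_TH^1$ solves \eqref{V} with $J_\eta\xi$ and $J_\eta h+[u\cdot\nabla,J_\eta]V$ in place of $\xi$ and $h$. As $u$ is Lipschitz, the commutator tends to $0$ in $L^2_TL^2$ by Friedrichs' lemma \cite{Fr}. Letting $\eta\to0$ proves \eqref{Vest} in general.

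Now sum \eqref{Vest} over all derivatives $\pd^{m-1}$. Lemma \ref{ell}, applied to the second equation in \eqref{model}, and the interpolation inequalities \eqref{interp} give
\[
Q\lesssim\|\nabla^m\vp\|+\|g\|_{H^{m-1}}+\|\nabla\Phi\|,\qquad
\|\xi\|\|\nabla\xi\|\le\eta Q^2+C_\eta\|\nabla w\|^2\quad(\eta>0).
\]
For small $\ep$ and $\eta$, the terms containing $Q^2$ on the right are absorbed, and \eqref{keyest} follows. In the time-independent case, divide by $T$ and let $T\to\infty$.
\end{proof}

\section{Construction of stationary solutions}\label{s4}

\subsection{The linear problem}

\begin{proposition}\label{lin}
Let $\|v\|_{\cA^5}\le\ep$. For each $F\in\cY$ there is a unique $\Phi\in\cX$ with $P_v\Phi=F$, and $\|\Phi\|_\cX\lesssim\|F\|_\cY$.
\end{proposition}

\begin{proof}
Let $u=u_+e_1+v$, and consider the Banach space
\[
\mathcal W:=\{\Phi\in H^5\times(H^6\cap H^1_0)\,;\ u\cdot\nabla\vp\in H^5\}
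\]
with the graph norm. Define bounded operators from $\mathcal W$ to $H^5\times H^4$ by
\[
T_0\Phi:=(u\cdot\nabla\vp+\vp,\ w-\cL w),\qquad T_1\Phi:=e^{bx_1}P_v(e^{-bx_1}\Phi),
\]
and let $T_\tau:=(1-\tau)T_0+\tau T_1$ for $\tau\in[0,1]$. We claim that, uniformly in $\tau$,
\begin{equation}\label{Tt}
\|\Phi\|_{\mathcal W}\lesssim\|T_\tau\Phi\|_{H^5\times H^4}.
\end{equation}

The inequality $\int T_\tau\Phi\cdot\Phi\ge c\|\Phi\|^2$ holds for $\tau=0$ by \eqref{out}, and for $\tau=1$ by Lemma \ref{L2} with $\omega=e^{\beta x_1}$. Hence it holds for all $\tau$, and $F:=T_\tau\Phi$ satisfies $\|\Phi\|\lesssim\|F\|$. Next, $T_\tau\Phi=F$ is the time-independent system \eqref{model} with
\[
d=1-\tau+\tau b|u_+|\ge\min(1,b|u_+|),\qquad f=F_\rho+\tau b(v_1\vp+a_1\psi_1),
\]
and with $g-F_w$ a linear combination of $\Phi$ and $\nabla w$ with bounded constant coefficients. Lemma \ref{key} with $m=5$ yields
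\[
\|\vp\|_{H^5}+\|w\|_{H^6}\lesssim\|F\|_{H^5\times H^4}+\ep\|\vp\|_{H^5}+\|\vp\|_{H^4}+\|w\|_{H^5}.
\]
By interpolation and $\|\Phi\|\lesssim\|F\|$, the last three terms can be dropped. The first equation then bounds $u\cdot\nabla\vp$ in $H^5$. This proves \eqref{Tt}.

The operator $T_0$ is onto. Indeed, $w-\cL w=F_w$ is solved by the Lax--Milgram theorem and Lemma \ref{ell}. To solve $u\cdot\nabla\vp+\vp=F_\rho$, extend $v$ and $F_\rho$ to $\R^3$, and let $S(t)$ be the solution operator of $\pd_t+u\cdot\nabla$. By Lemma \ref{transp}, the integral $\int_0^\infty e^{-t}S(t)F_\rho\,dt$ converges in $H^5(\R^3)$, and its restriction to $\Omega$ is a solution.

By \eqref{Tt} and a Neumann series, bijectivity passes from $T_\tau$ to $T_{\tau'}$ whenever $|\tau-\tau'|$ is below a fixed positive number. Hence $T_1$ is bijective. This gives the existence of $\Phi$ and the estimate. Uniqueness in $\cX$ follows from Lemma \ref{L2} with $\omega=e^{\beta x_1}$.
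\end{proof}

\subsection{Stationary solutions}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\mathcal B:=\{\Phi\in\cX\,;\ \|\Phi\|_\cX\le C_1\delta\}$. Given $\bar\Phi\in\mathcal B$, put $\bar Z:=Z^a+\bar\Phi$ and use Proposition \ref{lin} to define $\Phi\in\cX$ by
\begin{equation}\label{iter}
P_{\bar Z_u}\Phi=\cR(Z^a,\bar\Phi)-\cF(Z^a),\qquad\text{that is,}\qquad P_{\bar Z_u}(Z^a+\Phi)=N(\bar Z).
\end{equation}
Lemmas \ref{rem}(iii) and \ref{approx} give $\|\Phi\|_\cX\le C\delta+C(1+C_1)C_1\delta^2$. With $C_1=2C$ and $\delta$ small, the map $\bar\Phi\mapsto\Phi$ therefore sends $\mathcal B$ into itself.

Let $\Phi^{(1)},\Phi^{(2)}$ be the images of $\bar\Phi^{(1)},\bar\Phi^{(2)}\in\mathcal B$, and now write $\Phi:=\Phi^{(1)}-\Phi^{(2)}$ and $\bar\Phi:=\bar\Phi^{(1)}-\bar\Phi^{(2)}$. The second form of \eqref{iter} gives
\[
P_{\bar Z^{(1)}_u}\Phi=\cR(\bar Z^{(2)},\bar\Phi)+\bigl(\bar\psi\cdot\nabla(\bar\vp^{(2)}-\vp^{(2)}),\,0\bigr).
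\]
Multiply by $\omega\Phi$ with $\omega=e^{\beta x_1}$. Lemmas \ref{L2} and \ref{rem}(i) show that $\|\Phi\|_\omega^2\lesssim\delta\|\bar\Phi\|_\omega\|\Phi\|_\omega$. So the map is a contraction for $\|\cdot\|_\omega$. The ball $\mathcal B$ is complete for this norm, because it is weakly compact in $\cX$. The fixed point $\Phi^s$ gives a solution $Z^s:=Z^a+\Phi^s$ of $\cF(Z^s)=0$ with
\begin{equation}\label{Zs}
\|\Phi^s\|_\cX+\|e^{bx_1}Z^s\|_{\cA^5}\lesssim\delta .
\end{equation}
In particular, $z^s$ satisfies \eqref{bc}, and its density and temperature are uniformly positive.

Finally, let $Z$ be a stationary solution in the uniqueness class, and put $\Phi:=Z-Z^s\in\Lw\cap H^3$. Apply \eqref{mono} with $\omega=\omega_j$ and let $j\to\infty$. This gives
\[
c\beta\|\Phi\|^2_{\Lw}\le C(\ep_1+\delta)\|\Phi\|^2_{\Lw},
\]
so $\Phi=0$ if $\ep_1$ and $\ep_0$ are small.
\end{proof}

\section{Stability of stationary solutions}\label{s5}

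Let $Z=Z^s+\Phi$ and $\cR=\cR(Z^s,\Phi)$. By \eqref{sys} and \eqref{diff}, the evolution problem is $\Phi_t+P_{Z_u}\Phi=\cR$, or
\begin{equation}\label{evol}
\begin{aligned}
&\vp_t+u\cdot\nabla\vp+a_1\dv\psi=\cR_\rho,\\
&w_t-\cL w=G(\Phi):=-u_+\pd_1w-(\cC\Phi)_w+\cR_w,
\end{aligned}
\qquad w|_{\pd\Omega}=0,\quad\Phi(0)=\Phi_0 .
\end{equation}
Compatibility means that $w_0$ and $\cL w_0+G(\Phi_0)$ belong to $H^1_0$. Suppose that $\sup_t\|\Phi\|_{H^3}+\delta\le\ep$. Lemma \ref{rem}(iii) with $k=2$ gives $\|G(\Phi_0)\|_{H^1}\lesssim\|\Phi_0\|_{H^3}$. Lemma \ref{rem}(ii), applied to the pair of states $Z(t)$ and $Z(t+h)$, bounds the difference quotients of $G(\Phi)$ in time. Thus, if $\vp\in H^1_TH^1$ and $w\in H^1_TH^2$, then $G(\Phi)\in H^1_TL^2$ and
\begin{equation}\label{Gt}
\|\pd_tG(\Phi)\|\lesssim\|\nabla\Phi_t\|+\ep(\|\vp_t\|_{H^1}+\|w_t\|_{H^2}).
\end{equation}

\subsection{Time-global solvability}

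The following lemma is proved in Appendix \ref{sB}.

\begin{lemma}\label{local}
There exist $T_0,C_2>0$ such that, if $\Phi_0$ is compatible and $\|\Phi_0\|_{H^3}+\delta\le\ep$, then \eqref{evol} has a solution $\Phi\in X_3(0,T_0)$ with $\sup_t\|\Phi\|_{H^3}\le C_2\|\Phi_0\|_{H^3}$. Moreover, $\Phi(T_0)$ is compatible.
\end{lemma}

We measure the dissipation and its lower-order part by
\[
D:=\|\nabla\vp\|_{H^2}+\|\nabla w\|_{H^3}+\|\vp\|_{L^2(\pd\Omega)},\qquad D_-:=\|\nabla\vp\|_{H^1}+\|\nabla w\|_{H^2}.
\]

\begin{proposition}\label{apriori}
Let $T<\infty$, and let $\Phi\in X_3(0,T)$ solve \eqref{evol} with compatible data. If $\sup_t\|\Phi\|_{H^3}+\delta\le\ep$, then, uniformly in $T$,
\[
E:=\sup_{[0,T]}\|\Phi\|^2_{H^3}+\int_0^TD^2dt\lesssim\|\Phi_0\|^2_{H^3}.
\]
\end{proposition}

\begin{proof}
We begin with the remainder. Hardy's inequality \eqref{trace} gives $\|e^{-bx_1}\Phi\|_{H^3}\lesssim D$. By \eqref{Zs}, the coefficients of the undifferentiated $\Phi$ in \eqref{R} satisfy
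\[
\|e^{bx_1}\nabla Z^s\|_{\cA^3}+\|e^{bx_1}A_3\|_{\cA^2}\lesssim\delta .
\]
The other coefficients satisfy $\|Z_\rho\|_{\cA^3}+\|(A_1,A_2)\|_{\cA^2}\lesssim\ep$. Lemma \ref{prod} and the equations \eqref{evol} therefore yield
\begin{equation}\label{R1}
\|\cR_\rho\|_{H^3}+\|\cR_w\|_{H^2}\lesssim\ep D,\qquad \|\Phi_t\|_{H^1}\lesssim D_-+\ep D,\qquad\|\Phi_t\|_{H^2}\lesssim D .
\end{equation}
From \eqref{R} and \eqref{Zs} we also have the pointwise bound
\[
|\cR||\Phi|+|\dv Z_u|\vp^2\lesssim\bigl(\delta e^{-bx_1}|\Phi|+|\Phi|^2\bigr)\bigl(|\nabla\Phi|+|\nabla^2w|\bigr)+|\Phi||\nabla w|^2+\delta e^{-bx_1}|\Phi|^2 .
\]
Its integral is $O(\ep D^2)$, by Hardy's inequality and $\||\Phi|^2\|\le\|\Phi\|_{L^3}\|\Phi\|_{L^6}\lesssim\ep\|\nabla\Phi\|$. Put $\Lambda:=\|\Phi_0\|^2_{H^3}+\ep E$.

\emph{Step 1: the $L^2$ estimate.} Multiply $\Phi_t+P_{Z_u}\Phi=\cR$ by $\Phi$ and use Lemma \ref{L2} with $\omega=1$. This gives
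\begin{equation}\label{st1}
\sup_{[0,T]}\|\Phi\|^2+\int_0^T\bigl(\|\nabla w\|^2+\|\vp\|^2_{L^2(\pd\Omega)}\bigr)dt\lesssim\Lambda .
\end{equation}

\emph{Step 2: the density gradient.} We use the usual cross term $\int\psi\cdot\nabla\vp$. Since $\psi=0$ on $\pd\Omega$,
\[
\frac d{dt}\int\psi\cdot\nabla\vp+a_1\|\nabla\vp\|^2=\int(\psi_t+a_1\nabla\vp)\cdot\nabla\vp-\int\vp_t\dv\psi .
\]
By \eqref{evol}, $\|\psi_t+a_1\nabla\vp\|\lesssim\|\nabla w\|_{H^1}+\ep D$ and $\|\vp_t\|\lesssim\|\nabla\Phi\|+\ep D$. Integrate in time, and use \eqref{st1} together with $\|\nabla w\|_{H^1}^2\lesssim\|\nabla w\|D$. We obtain
\begin{equation}\label{st2}
\int_0^T\|\nabla\vp\|^2dt\lesssim\Lambda+\sup_{[0,T]}\|\psi\|\|\nabla\vp\|+\int_0^T\|\nabla w\|^2_{H^1}dt\lesssim\Lambda+(\Lambda E)^{1/2}.
\end{equation}

\emph{Step 3: the highest derivatives.} By \eqref{Gt} and \eqref{R1}, $\|\pd_tG(\Phi)\|+\|w_t\|_{H^1}\lesssim D_-+\ep D$. The parabolic estimate \eqref{par1} thus gives
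\[
\int_0^T\|w_t\|^2_{H^2}dt\lesssim\Lambda+\int_0^TD_-^2dt .
\]
Now apply Lemma \ref{key} with $m=3$, $\tau=1$, $d=0$, $f=\cR_\rho$ and $g=G(\Phi)+a_1(\nabla\vp,0)-w_t$. The term $\nabla\vp$ cancels in $g$, so $\|g\|_{H^2}\lesssim\|w_t\|_{H^2}+D_-+\ep D$. It follows that
\[
\sup_{[0,T]}\|\nabla^3\vp\|^2+\int_0^T\bigl(\|\nabla\vp\|^2_{H^2}+\|\nabla w\|^2_{H^3}\bigr)dt\lesssim\Lambda+\int_0^TD_-^2dt .
\]
By \eqref{time} applied to $\nabla w$, the quantity $\sup_t\|\nabla w\|^2_{H^2}$ obeys the same bound. Together with \eqref{st1}, this shows that $E\lesssim\Lambda+\int_0^TD_-^2dt$.

Finally, $D_-^2\le\eta D^2+C_\eta\|\nabla\Phi\|^2$ by interpolation. Taking $\eta$ small and using \eqref{st1} and \eqref{st2}, we find $E\lesssim\Lambda+(\Lambda E)^{1/2}$. Hence $E\lesssim\Lambda$, and the term $\ep E$ in $\Lambda$ can be absorbed.
\end{proof}

\subsection{Stability with no weight function}

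\begin{proof}[Proof of Theorem \ref{th3}]
Let $C_3\ge1$ be such that Proposition \ref{apriori} gives $\sup_t\|\Phi\|_{H^3}\le C_3\|\Phi_0\|_{H^3}$. If a solution satisfies this bound on $[0,kT_0]$, then Lemma \ref{local} extends it to $[0,(k+1)T_0]$ with $C_2C_3$ in place of $C_3$. For small $\ep_0$, Proposition \ref{apriori} restores the original bound. So the solution is global, and $\sup_t\|\Phi\|^2_{H^3}+\int_0^\infty D^2dt\lesssim\|\Phi_0\|_{H^3}^2$.

Two solutions in $X_3$ with the same data coincide as long as both are small in $H^3$, by \eqref{mono} with $\omega=1$ and Gronwall's inequality. One of them is always small and both are continuous in $H^3$, so they coincide for all time.

By \eqref{R1}, both $\|\nabla\Phi\|^2$ and its time derivative are integrable on $(0,\infty)$. Hence $\|\nabla\Phi(t)\|\to0$, and \eqref{sob} gives $\|\Phi(t)\|_{L^\infty}\to0$.
\end{proof}

\subsection{Stability with exponential weight functions}

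\begin{proof}[Proof of Theorem \ref{th2}]
Let $\Phi$ be the solution from Theorem \ref{th3}. By \eqref{sys} and \eqref{mono},
\begin{equation}\label{wt}
\frac12\frac d{dt}\int\omega_j|\Phi|^2+c\int\bigl(\omega_j'|\Phi|^2+\omega_j|\nabla w|^2\bigr)\le C\ep_0\int\omega_j|\Phi|^2 .
\end{equation}
Gronwall's inequality and monotone convergence show that $\Phi\in L^\infty_T\Lw$ and $\nabla w\in L^2_T\Lw$ for every finite $T$. By the upper bound stated after \eqref{mono}, $|\frac d{dt}\int\omega_j|\Phi|^2|$ is dominated by a locally integrable function independent of $j$. So $\|\Phi(t)\|_{\Lw}$ is continuous. Since $\Phi$ is also weakly continuous in $\Lw$, it is continuous in $\Lw$.

Now take $C\ep_0\le c\beta/2$, multiply \eqref{wt} by $e^{c\beta t}$, integrate in time, and let $j\to\infty$. This gives
\[
e^{c\beta t}\|\Phi(t)\|^2_{\Lw}+2c\int_0^te^{c\beta s}\|\nabla w(s)\|^2_{\Lw}ds\le\|\Phi_0\|^2_{\Lw}.
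\]
The $L^\infty$ decay, with $\sigma=c\beta/8$, follows from \eqref{sob} and the uniform $H^3$ bound.
\end{proof}

\appendix

\section{Basic inequalities and estimates}\label{sA}

The map $y=(x_1-M(x'),x')$ takes $\Omega$ onto $\R^3_+$ with Jacobian one, and $\|M\|_{W^{7,\infty}}\lesssim\|M\|_{H^9}$. Stein's extension operator \cite[Chapter VI]{St} is bounded on every $W^{k,p}(\Omega)$, $1\le p\le\infty$, with norm controlled by $\|\nabla M\|_{L^\infty}$. Thus the usual Sobolev embeddings and the following standard inequalities hold, with constants that depend on $\Omega$ only through $K$:
\begin{gather}
\|f\|_{H^j}\lesssim\|f\|^{1-j/k}\|f\|_{H^k}^{j/k},\qquad\|f\|_{H^k}\lesssim\|f\|+\|\nabla^kf\|\qquad(0\le j<k),\label{interp}\\
\|f\|_{L^6}\lesssim\|\nabla f\|,\qquad\|f\|_{L^\infty}\lesssim\|\nabla f\|^{1/2}\|f\|_{H^2}^{1/2}\lesssim\|f\|^{1/4}\|f\|_{H^2}^{3/4},\label{sob}\\
\|f\|^2_{L^2(\pd\Omega)}\lesssim\|f\|\|\nabla f\|,\qquad\int e^{-bx_1}|f|^2\lesssim\|\nabla f\|^2+\|f\|^2_{L^2(\pd\Omega)},\label{trace}\\
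\|f\|^2_{C([0,T];H^k)}\lesssim\|f(0)\|^2_{H^k}+\|f\|^2_{L^2_TH^{k+1}}+\|f_t\|^2_{L^2_TH^{k-1}}\qquad(k\ge1).\label{time}
\end{gather}
Both parts of \eqref{trace} follow by integrating along lines parallel to $e_1$. For \eqref{time}, extend $f$ to $\R^3$ and differentiate its squared $H^k$ norm in $t$; the constant is independent of $T$. The next lemma follows from Leibniz's rule, $H^2\subset L^\infty$ and $H^1\subset L^4$.

\begin{lemma}[Product and commutator estimates]\label{prod}
For $k\ge2$ and $0\le j\le k$, we have $\cA^k\subset W^{k-2,\infty}$ and
\[
\|fg\|_{H^j}\lesssim\|f\|_{\cA^k}\|g\|_{H^j},\qquad\|fg\|_{\cA^j}\lesssim\|f\|_{\cA^k}\|g\|_{\cA^j},\qquad\|fg\|\lesssim\|f\|_{\cA^1}\|g\|_{H^1}.
\]
For $m\ge3$ and any derivative $\pd^l$ of order $l\le m$, we have $\|[\pd^l,v\cdot\nabla]\vp\|\lesssim\|v\|_{\cA^m}\|\nabla\vp\|_{H^{m-1}}$.
\end{lemma}

\begin{lemma}[Elliptic estimate]\label{ell}
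Let $0\le k\le4$. If $w\in H^1_0$ and $\cL w\in H^k$, then $w\in H^{k+2}$ and $\|\nabla w\|_{H^{k+1}}\lesssim\|\cL w\|_{H^k}+\|\nabla w\|$.
\end{lemma}

\begin{proof}
This is the classical difference quotient argument; see \cite[Chapter 4]{Mc}. In the variables $y$, the operator $\cL$ becomes $\sum\pd_i(B_{ij}(y')\pd_j)$ with $B_{ij}\in W^{6,\infty}$. Its quadratic form is equivalent to $\|\nabla w\|^2$ on $H^1_0$, and $B_{11}$ is uniformly positive definite. Difference quotients in $y'$ bound $\nabla\nabla_{y'}^lw$ successively for $l\le k+1$, and solving the equation for $\pd_1^2w$ gives the other derivatives. Undifferentiated $w$ never occurs, so only $\|\nabla w\|$ appears on the right.
\end{proof}

\begin{lemma}[Transport equation]\label{transp}
Let $m\in\{3,5\}$, and let $v\in C([0,T];\cA^m(\R^3))$ have norm at most $\ep$. For $\vp_0\in H^m(\R^3)$ and $f\in L^1_TH^m(\R^3)$, the problem $\vp_t+(u_+e_1+v)\cdot\nabla\vp=f$, $\vp(0)=\vp_0$ has a unique solution in $C([0,T];H^m(\R^3))$, and
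\[
\|\vp(t)\|_{H^m}\le e^{C\ep t}\Bigl(\|\vp_0\|_{H^m}+\int_0^t\|f\|_{H^m}ds\Bigr).
\]
\end{lemma}

The solvability is a scalar case of the linear theory in \cite{Ka}. The bound is the $H^m$ energy estimate, combined with the commutator estimate in Lemma \ref{prod}.

\begin{lemma}[Parabolic estimate]\label{par}
Let $w_0\in H^3\cap H^1_0$, $G\in L^2_TH^2\cap H^1_TL^2$ and $w_1:=\cL w_0+G(0)\in H^1_0$. Then the problem $w_t-\cL w=G$, $w|_{\pd\Omega}=0$, $w(0)=w_0$ has a unique solution in $L^2_TH^4\cap H^1_TH^2$. It satisfies $w_t\in C([0,T];H^1_0)$ and, uniformly in $T$,
\begin{equation}\label{par1}
\int_0^T\|\nabla^2w_t\|^2dt\lesssim\|\nabla w_1\|^2+\int_0^T\bigl(\|G_t\|^2+\|\nabla w_t\|^2\bigr)dt .
\end{equation}
For $T\le1$, moreover,
\begin{multline}\label{par2}
\sup_t(\|w\|_{H^3}+\|w_t\|_{H^1})+\|w\|_{L^2_TH^4}+\|w_t\|_{L^2_TH^2}\\
\lesssim\|w_0\|_{H^3}+\|w_1\|_{H^1}+\|G\|_{L^2_TH^2}+\|G_t\|_{L^2_TL^2}.
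\end{multline}
\end{lemma}

\begin{proof}
By Lemma \ref{ell}, $-\cL$ is a nonnegative self-adjoint operator with domain $H^2\cap H^1_0$ and form domain $H^1_0$. The spectral theorem gives a solution $q\in H^1_TL^2\cap L^2_TH^2\cap C([0,T];H^1_0)$ of $q_t-\cL q=G_t$, $q(0)=w_1$. Multiplying by $q_t$ and by $q$, we get
\[
\sup_t\|\nabla q\|^2+\int_0^T\|\cL q\|^2dt\lesssim\|\nabla w_1\|^2+\int_0^T\|G_t\|^2dt,\qquad\sup_t\|q\|\le\|w_1\|+\|G_t\|_{L^1_TL^2}.
\]
Then $w:=w_0+\int_0^tq\,ds$ solves the problem. Lemma \ref{ell} with $k=0$ for $q$ gives \eqref{par1}. Lemma \ref{ell} with $k=2$ for $w$, together with \eqref{time}, gives \eqref{par2}. Uniqueness follows by multiplying the homogeneous equation by $w$.
\end{proof}

\section{Time-local solvability}\label{sB}

The argument is the usual iteration; see \cite{KKloc} for a general theory in the half-space.

\begin{proof}[Proof of Lemma \ref{local}]
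Let $T\le1$ and $r:=\|\Phi_0\|_{H^3}$. Define
\[
[\Phi]_T:=\|\Phi\|_{L^\infty_TH^3}+\|\Phi_t\|_{L^\infty_TH^1}+\|w\|_{L^2_TH^4}+\|w_t\|_{L^2_TH^2},
\]
and let $\mathcal S$ be the set of all $\Phi$ with $\Phi(0)=\Phi_0$ and $[\Phi]_T\le C_2r$. For large $C_2$ it is nonempty, since it contains the heat flow of an extension of $\Phi_0$. In this proof we put $\ep:=C_2r+\delta$.

Let $\bar\Phi\in\mathcal S$, and let $\bar u$ be the velocity of $Z^s+\bar\Phi$. By \eqref{time}, $\bar\psi\in C([0,T];H^3)$. We solve, in this order,
\[
w_t-\cL w=G(\bar\Phi),\quad w|_{\pd\Omega}=0,\qquad\qquad\vp_t+\bar u\cdot\nabla\vp=-a_1\dv\psi+\cR_\rho(Z^s,\bar\Phi),
\]
with $\Phi(0)=\Phi_0$. Lemma \ref{rem}(iii) and \eqref{Gt} give
\[
\|G(\bar\Phi)\|_{L^2_TH^2}+\|\pd_tG(\bar\Phi)\|_{L^2_TL^2}\lesssim(\sqrt T+\ep)C_2r .
\]
The initial value of $G(\bar\Phi)$ is $G(\Phi_0)$, so Lemma \ref{par} applies to the first problem. For the second, extend the data to $\R^3$, apply Lemma \ref{transp}, and restrict to $\Omega$. The equation then bounds $\vp_t$. Altogether, $\Phi\in X_3(0,T)$ and
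\[
[\Phi]_T\le Cr+C(\sqrt T+\ep)C_2r .
\]
Thus $\bar\Phi\mapsto\Phi$ preserves $\mathcal S$ if $C_2\ge2C$ and $T,\ep$ are small.

Now let $\bar\Phi$ denote the difference of two elements of $\mathcal S$, and $\Phi$ the difference of their images. Multiply the equation for $w$ by $w$, integrate the linear terms by parts, and use Lemma \ref{rem}(i). Multiply the equation for $\vp$ by $\vp$ and use \eqref{out}; its source is $-a_1\dv\psi+O(\ep)(|\bar\Phi|+|\nabla\bar w|)$. The sum of the two results gives
\[
\frac d{dt}\|\Phi\|^2+c\|\nabla w\|^2\lesssim\|\Phi\|^2+\|\bar\Phi\|^2+\ep^2\|\nabla\bar w\|^2 .
\]
By Gronwall's inequality, the map has Lipschitz constant $C(\sqrt T+\ep)$ for the norm $\sup_t\|\Phi\|+\|\nabla w\|_{L^2_TL^2}$. The set $\mathcal S$ is complete for this norm by weak-$*$ compactness. For a small fixed $T=T_0$, there is therefore a fixed point. It belongs to $X_3(0,T_0)$ and solves \eqref{evol}. Since $w$ and $w_t=\cL w+G(\Phi)$ are continuous with values in $H^1_0$, the state $\Phi(T_0)$ is compatible.
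\end{proof}

\end{document}
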